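\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{An antiferromagnetic vector boson gas has no spontaneous magnetization at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Below its condensation temperature, an ideal gas of neutral spin-1 bosons stays magnetized when the field is removed. We determine, without approximations, what happens to this effect under antiferromagnetic forces. The bosons move in three dimensions and interact through bounded repulsive potentials of finite range, which obey $U_0\le U_2\le U_1$ in the channels of total spin $0,2,1$. We prove that if $U_0\ne U_2$, however slightly, the spontaneous magnetization vanishes in the thermodynamic limit at every positive temperature, every density and every coupling strength. Magnetized domains are excluded too. The ideal-gas magnetization is recovered at any fixed non-zero field when the interaction is switched off, so the limits of weak field and weak coupling do not commute. The pressure anisotropy, which is linear in the field for the ideal condensate, becomes of smaller order.
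\end{abstract}

\section{Introduction}

Spin-1 bosons may form by pairing inside neutron stars, and they are routinely condensed in optical traps. In both settings one would like to know whether the gas can keep a magnetic moment without an applied field. The ideal gas can. Su\'arez-Gonz\'alez, Quintero Angulo, P\'erez Mart\'inez and P\'erez Rojas \cite{source} computed its thermodynamics at any temperature and found, in agreement with \cite{yamada}, that
\begin{equation}\label{ideal}
\lim_{B\to0^+}M_{\rm id}=\kappa\rho_{gs},\qquad \rho_{gs}=\rho\,\big[1-(T/T_c)^{3/2}\big]_+ .
\end{equation}
Here $\kappa$ is the magnetic moment, $\rho$ the density and $T_c$ the zero-field condensation temperature. They proposed this effect as a source of magnetic fields in compact objects. The calculation was later extended to relativistic bosons \cite{rel} and used in stellar models, where the interaction enters as a spin-independent mean-field term \cite{stars}.

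Our purpose is to test Eq.~(\ref{ideal}) in the full many-body problem. Two spin-1 bosons have two $s$-wave scattering lengths, $a_0$ and $a_2$, and no symmetry makes them equal. We treat the antiferromagnetic case $a_0<a_2$ and show that nothing is left of the spontaneous magnetization.

Mean-field theory predicts this for a dilute gas, both at $T=0$ \cite{ho,ohmi} and at $T>0$ \cite{kis}. Exact results are scarcer. For spin-independent forces, S\"ut\H{o} \cite{suto} related the magnetization to long permutation cycles, and Eisenberg and Lieb \cite{el} proved that it exceeds the paramagnetic value. The closest theorem is due to Katsura and Tasaki \cite{kt}: on a finite lattice with antiferromagnetic on-site coupling, the ground states have total spin $0$ or $1$. It does not cover $T>0$, and it gives no control when the volume tends to infinity before $B\to0$. The recent proofs of condensation for spinless hard spheres and of order in the quantum Heisenberg ferromagnet \cite{openai} concern other models. We know of no earlier rigorous result on the spontaneous magnetization of the three-dimensional antiferromagnetic gas at general temperature and density.

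We combine Feynman--Kac paths \cite{ginibre} with the loop representations of T\'oth, Aizenman--Nachtergaele and Ueltschi \cite{toth,an,ueltschi}. In this language, magnetization is a net drift of long loops in imaginary time. Ueltschi argued that such loops should lose their orientation in the nematic phase of spin-1 lattice models \cite{ueltschi}. This was proved for the unweighted loop model on the complete graph in \cite{bklm}. Our argument is different and uses no mean-field structure. Its counting step is in the spirit of Burton and Keane \cite{bk}.

Section~\ref{s2} defines the gas and expresses its thermodynamical potential through loops. Section~\ref{s3} contains the main theorem and its proof. Section~\ref{s4} deals with the equations of state and the weak-coupling limit, and Section~\ref{s5} concludes.

\section{Thermodynamical potential of an interacting vector boson gas in a magnetic field}\label{s2}

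We set $\hbar=k_B=1$ and place the bosons in a cube $\Lambda$ of volume $V=L^3$ with Neumann walls. The Hamiltonian is
\begin{equation}
H=\sum_i\Big(-\frac{\nabla_i^2}{2m}-\kappa BS_i^z\Big)+\sum_{i<l}W_{il},\qquad
W_{il}=\sum_{F=0}^2U_F(|x_i-x_l|)\,\Pi_F ,
\end{equation}
where $\Pi_F$ projects the pair onto total spin $F$. We make two assumptions.
\begin{itemize}
\item[(A1)] The $U_F$ are bounded and non-negative, vanish for $r>r_0$, and exceed a positive constant near $r=0$.
\item[(A2)] $U_0\le U_2\le U_1$, and $U_0<U_2$ on a set of positive measure.
\end{itemize}
The potential $U_1$ acts only in odd partial waves, and $U_1=U_2$ is allowed. Every pair of scattering lengths $0<a_0<a_2$ is obtained in this class, for instance from square barriers.

Until Section~\ref{s4} we fix $T>0$ and the chemical potential $\mu$, and use $T$ as the unit of energy. Put $h=\kappa B/T$, let $\Xi_L(h)$ be the grand partition function, and let $\psi_L=V^{-1}\ln\Xi_L$. Constants $C$ depend only on $T,\mu,m$ and the potentials.

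Since $W\ge0$, cutting a box by Neumann walls and dropping the interactions between the parts can only increase $\Xi$. In a small enough cell, $n$ particles have interaction energy at least $cn(n-1)$ with $c>0$. Hence $0\le\ln\Xi\le C\times$volume for $|h|\le1$ and any box with sides at least $1$, and similarly for any bounded range of $h$. Cutting into cubes of a fixed size, with a leftover boundary layer, now gives
\[
\psi(h)=\lim_{L\to\infty}\psi_L(h)=\inf_{L\ge1}\psi_L(h).
\]
The thermodynamical potential is $\Omega=-T\psi$. The function $\psi$ is even and convex, and the spontaneous magnetization is $\kappa m_*$ with
\begin{equation}
m_*=\psi'(0^+)\ge0 .
\end{equation}

\subsection{Loops}

Let $X=\Pi_0-\Pi_1+\Pi_2$ be the exchange of two spins and let $Q=3\Pi_0$. Then
\begin{equation}
W=v-uX-jQ,\qquad v=\frac{U_1+U_2}2,\quad u=\frac{U_1-U_2}2,\quad j=\frac{U_2-U_0}3 .
\end{equation}
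By (A2), $v,u,j\ge0$ and $j\not\equiv0$. As in \cite{kt}, we multiply the state $|0\rangle$ by $i$. Then $Q=\sum_{s,s'}|s,-s\rangle\langle s',-s'|$ and, up to an overall phase,
\begin{equation}\label{splus}
S^+=\sqrt2\,\big(|{+}\rangle\langle0|-|0\rangle\langle{-}|\big).
\end{equation}

Apply the Feynman--Kac formula and expand in powers of $uX+jQ$. A configuration consists of a number $N$, a permutation $\pi$, reflected Brownian world lines $\omega_i:[0,1]\to\Lambda$ with $\omega_i(1)=\omega_{\pi(i)}(0)$, and finitely many \emph{links}. A link joins two world lines at one time and is of type $X$ or $Q$.

Time $1$ is identified with time $0$. Travel along a world line, and at each link jump to the other line, keeping the direction of time at an $X$-link and reversing it at a $Q$-link. This decomposes the configuration into closed loops. A loop $\gamma$ winds a net number $w_\gamma$ of times around the time circle, and we orient it so that $w_\gamma\ge0$. Along a loop, the spin projection times the direction of travel is a constant $\sigma\in\{0,\pm1\}$, with Zeeman weight $e^{h\sigma w_\gamma}$. Therefore $\Xi_L$ is the total mass of the positive measure
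\begin{equation}\label{measure}
\frac{e^{\mu N}}{N!}\prod_id\omega_i\;e^{-\int_0^1\sum_{i<l}v\,dt}\prod_{X\text{-links}}u\,dt\prod_{Q\text{-links}}j\,dt\;\prod_\gamma z(hw_\gamma),\qquad z(y)=1+2\cosh y .
\end{equation}
Here $d\omega_i$ is the unnormalized bridge measure integrated over the starting point, and $v,u,j$ are evaluated at the distance between the two lines involved. We write $\av\cdot$ for both Gibbs averages and averages over the normalized measure (\ref{measure}).

Let $n_c$ be the number of particles in the unit cube $c$. Let
\[
\varphi(\omega)=\sup\sum_k\big(|\omega(t_k)-\omega(t_{k-1})|-1\big)_+ ,
\]
the supremum being over partitions of $[0,1]$.

\begin{lemma}\label{apriori}
For integer $L$ and $|h|\le1$, the quantities $\sum_c\av{n_c^2}$, $\av N$ and $\av{\sum_i\varphi(\omega_i)}$ are at most $CV$. The mean number of links in a time interval of length $\tau$ is at most $C\tau V$.
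\end{lemma}

\pf The bound $\ln\Xi\le CV$ also holds with $W/2$ in place of $W$. The Peierls--Bogoliubov inequality then gives $\av{\sum W}\le CV$. By (A1), $\sum_cn_c^2\le C(\sum W+N)$, while $N^2\le V\sum_cn_c^2$. This proves the first two bounds. Links occur at the rate $\av{\sum(uX+jQ)}\le C\sum_c\av{n_c^2}$, which proves the last statement.

For a free Brownian path $b$, $2\varphi(b)$ is at most the number of successive exits from balls of radius $1/2$ in unit time. This number has all exponential moments. A bridge from $x$ to $x'$ is obtained from $b$ by adding a linear function, so its $\varphi$ is at most $\varphi(b)+|b(1)|+|x-x'|$. Folding a path at the walls does not increase $\varphi$. By the method of images, the integral $I(x,x')$ of $e^\varphi$ over reflected paths from $x$ to $x'$ satisfies $I\le C$ and $\int I\,dx'\le C$. A permutation cycle of length $n$ thus contributes at most $VC^n$, and $\sum_\pi V^{\#\text{cycles}}/N!\le2^{V+N}$.

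For given paths, the sum over links and spins in (\ref{measure}), including the factor with $v$, is a trace over $3^N$ spin states. The operator in this trace has norm at most $e^{N}$, because $W\ge0$. Hence $\av{\exp(\sum_i\varphi(\omega_i)-C'N)}\le2^{V+1}$ for a large constant $C'$, and Jensen's inequality finishes the proof. \eop

\section{Magnetic properties}\label{s3}

\begin{theorem}\label{main}
Assume (A1) and (A2). For every $T>0$ and every $\mu$, $m_*=0$. That is, $\Omega$ is differentiable at $B=0$, and $M=-\partial\Omega/\partial B$ tends to zero as $B\to0$.
\end{theorem}

The proof excludes the two ways in which loops could carry a drift. If two different drifting strands passed near each other, the gas would gain entropy by joining them with a $Q$-link (Lemma~\ref{surgery}). If a single strand carried all the drift in a large region, that region would have a large transverse spin besides its longitudinal one. Its total spin would then exceed what the free energy allows (Lemma~\ref{spin}).

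Throughout this section, limits without a subscript are taken along a sequence with $L\to\infty$ through powers of $2$ and $0\le h\to0$. We divide $\Lambda$ into cubes $\Delta$ whose side $R$ is a fixed power of $2$, and write
\[
\overline{Y_\Delta}=\frac{R^3}{V}\sum_\Delta\av{Y_\Delta}.
\]

\subsection{Depth and drift}

We call the $N$ positions at time $0$ \emph{points}. Let $d_p=\pm1$ be the direction in which the loop passes the point $p$. Unroll the time circle, so that each loop becomes a periodic path whose height increases by $w$ per circuit. Starting at $p$, follow the loop downward in time. The \emph{depth} $D(p)$ is the largest integer drop in height reached before the first return to the initial height. We set $D(p)=\infty$ if there is no return. Periodicity gives two facts.
\begin{itemize}
\item If $D(p)<\infty$, the return occurs in less than one circuit, at a point $p'$ with $d_{p'}=-d_p$ and $D(p')=D(p)$. The path from $p'$ retraces the same \emph{excursion}. We call $p$ and $p'$ \emph{partners}.
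\item A loop has exactly $w$ points of infinite depth. They are its first passages through the integer heights.
\end{itemize}

Fix an integer $\ell\ge1$. A point is \emph{deep} if $D(p)\ge\ell$. Its \emph{trail} is its downward path, stopped when the drop first reaches $\ell$. A point is \emph{$\ell$-good} if $\ell\le D(p)<\infty$, or if $D(p)=\infty$ and its loop has $w>\ell$. The trail of a good point does not pass through that point again. Two $\ell$-good points are \emph{separated} if neither lies on the trail of the other.

The number $G_\ell$ of $\ell$-good points is non-increasing in $\ell$. Since $z'(y)/z(y)\le\min(1,y)$ for $y\ge0$ and $\sum_\gamma w_\gamma\le N$,
\begin{equation}\label{drift}
\av{S^z_{\rm tot}}=\Big\langle\sum_\gamma w_\gamma\frac{z'(hw_\gamma)}{z(hw_\gamma)}\Big\rangle\le\av{G_\ell}+h\ell\av N .
\end{equation}

Finally, a \emph{peak} is a $Q$-link whose two world lines start at deep points and carry no other link between time $0$ and this one.

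\begin{lemma}\label{trail}
A trail passes every deep point on it in the downward direction, and it contains at most $\ell$ deep points after its start. There are at most $N/\ell$ peaks.
\end{lemma}

\pf Let a deep point $q$ lie on the trail of $p$, at drop $k\in\{1,\dots,\ell\}$. If the trail passed $q$ upward, the downward path from $q$ would retrace it. That path would return to the height of $q$ before dropping by $\ell$, which is impossible. So the trail passes $q$ downward, and since $q$ is deep the trail never comes back to drop $k$. There is thus at most one such $q$ for each $k$.

To cross the lower half of a peak, a trail would have to pass a deep point upward. Hence the trails that leave different peaks in the forward direction of their loops are disjoint. Each contains at least $\ell$ distinct points. \eop

\begin{lemma}\label{partners}
The mean number of points with $D<\ell_0$ whose partner lies in another cube is at most $C\ell_0R^{-1/3}V$.
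\end{lemma}

\pf Cut the $N$ world lines at the $N_{\rm link}$ links. Add up the end-to-end distances of the pieces and the lengths of both halves of each link. The total is at most $N+2(1+r_0)N_{\rm link}+\sum_i\varphi(\omega_i)$.

Each piece or half-link belongs to at most $\ell_0$ excursions of depth less than $\ell_0$. Indeed, such an excursion is found by following the loop both ways up to one of the next $\ell_0$ integer heights. By Lemma~\ref{apriori}, the distances between these partners therefore have a sum of mean at most $C\ell_0V$.

Partners in different cubes are either more than $R^{1/3}$ apart, or both within $R^{1/3}$ of a face of a cube. Markov's inequality handles the first case. The layer near the faces meets at most $CVR^{-2/3}$ unit cubes, so by Cauchy--Schwarz it holds on average at most $CVR^{-1/3}$ particles. \eop

\subsection{Separated strands do not meet}

Let $\zeta_\Delta$ be the indicator that $\Delta$ contains two separated $\ell$-good points, and put $\theta(R,\ell)=\limsup\overline{\zeta_\Delta}$. The next lemma is the only place where $j\not\equiv0$ is used.

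\begin{lemma}\label{surgery}
For every $R$, $\theta(R,\ell)\to0$ as $\ell\to\infty$.
\end{lemma}

\pf Fix $\varepsilon>0$. We will choose $\tau\in(0,1)$, $a>1$ and $b>0$. Let $\Delta'\subset\Delta''$ be the open cubes concentric with $\Delta$ of sides $R+2a+2r_0$ and $R+2a+4r_0$. Call $\Delta$ a \emph{candidate} if
\begin{itemize}
\item[(i)] it contains a separated pair whose world lines have no links during $[0,\tau]$ and satisfy $|\omega(\tau)-\omega(0)|\le a$;
\item[(ii)] $\Delta''\subset\Lambda$ and $\int_0^\tau n_{\Delta''}(t)\,dt\le b$, where $n_{\Delta''}(t)$ counts the world lines in $\Delta''$.
\end{itemize}
By Lemma~\ref{apriori} and Markov's inequality, the mean number of cubes that have $\zeta_\Delta=1$ but are not candidates is at most
\[
C\tau V+\frac{CV}{a-1}+\frac{C|\Delta''|V}{b}+o(V).
\]
Choose $\tau$, then $a$, then $b$, so that this is at most $\varepsilon V+o(V)$. These choices do not depend on $\ell$. Let $\mathcal E$ be the event that there are at least $\varepsilon V$ candidates and $N\le V/\varepsilon$. Since ${\rm Prob}(N>V/\varepsilon)\le C\varepsilon$, it is enough to show that ${\rm Prob}(\mathcal E)\to0$ for each large $\ell$. This will give $\theta\le C\varepsilon R^3$.

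\emph{Many choices.} In each candidate, mark one pair as in (i). Two candidates \emph{conflict} if the trail of a marked point of one contains a marked point of the other. Call a set of marked pairs \emph{admissible} if its cubes are free of conflicts. By Lemma~\ref{trail}, the number of conflicts is at most $2\ell$ times the number of candidates. So at least half of the candidates are in at most $8\ell$ conflicts.

Put $k=\lfloor\varepsilon V/(36\ell)\rfloor$ and choose such candidates one at a time. On $\mathcal E$, at least $\varepsilon V/2-k(8\ell+1)\ge\varepsilon V/4$ are available at each of $k$ steps. Hence there are at least $(\varepsilon V/4)^k/k!$ admissible sets of size $k$.

\emph{Inserting links.} Below, $C_1$ denotes constants that may depend on $R$ and $\varepsilon$, but not on $\ell$, $L$ or $h$. Fix $N$, $\pi$ and $k$ disjoint pairs of particle labels. Consider the configurations in $\mathcal E$ for which these pairs form an admissible set. Erase their $2k$ segments over $[0,\tau]$, keeping the end points and everything else. The segments have no links, $v\ge0$, and the heat kernel at time $\tau$ is bounded. Integrating over them thus gives at most $C_1^k$ times the weight of what remains, with the loop factor unchanged.

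Now insert new segments with the same end points, each confined to its own $\Delta'$, and join each pair by one $Q$-link. A new segment interacts only with old lines in $\Delta''$ and with the new segments of boundedly many cubes. By (ii), the added potential energy is at most $C_1k$. For one pair, the integral over the new segments and the link time is
\[
\int_0^\tau\!dt\iint\Gamma_t(x_1,x)\Gamma_{\tau-t}(x,x_1')\,\Gamma_t(x_2,x')\Gamma_{\tau-t}(x',x_2')\,j(|x-x'|)\,dx\,dx' ,
\]
where $\Gamma$ is the Dirichlet heat kernel of $\Delta'$. This integral is positive, and it is lower semicontinuous in the end points $x_1,x_1',x_2,x_2'$. These range over a compact subset of $\Delta'$, so the integral is at least $1/C_1$.

Each new link changes the number of loops by at most one, and $3\le z(hw)\le3e^{hw}$. The loop factor therefore falls by at most a factor $3^ke^{hN}$. Altogether, the total weight of the old configurations is at most $C_1^ke^{hV/\varepsilon}$ times that of the new ones.

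\emph{Few peaks.} A trail can enter an erased segment only if it also contains the marked point at the bottom of that segment. Goodness, separation and admissibility exclude this for the trails of the $2k$ marked points. These trails are thus unchanged, and all $k$ new links are peaks. A set of peaks determines the pairs of labels. Summing over the labels and using Lemma~\ref{trail}, we obtain
\[
\frac{(\varepsilon V/4)^k}{k!}\,{\rm Prob}(\mathcal E)\le C_1^k\,e^{hV/\varepsilon}\,\frac{(V/\varepsilon\ell)^k}{k!}.
\]
For $\ell\ge4eC_1/\varepsilon^2$ this gives ${\rm Prob}(\mathcal E)\le e^{-k+hV/\varepsilon}$. The right side tends to zero, because $h\to0$ while $k/V\to\varepsilon/(36\ell)$. \eop

\subsection{The total spin of a large cube}

Let $n_\Delta$ be the number of particles in $\Delta$ and $\vec S_\Delta$ their total spin. Define $J_\Delta\ge0$ by $\vec S_\Delta^{\,2}=J_\Delta(J_\Delta+1)$.

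\begin{lemma}\label{spin}
$\displaystyle\limsup_{R\to\infty}\;\limsup\;\overline{J_\Delta}/R^3\le m_*$.
\end{lemma}

\pf Let $H_\Delta$ be the zero-field Neumann Hamiltonian of one cube, including the term $-\mu n_\Delta$, and let $b>0$. Apply the Peierls--Bogoliubov inequality to the perturbation $b\sum_\Delta J_\Delta-hS^z_{\rm tot}$, and then cut $\Lambda$ by Neumann walls. This gives
\[
\ln\Xi_L(h)+b\sum_\Delta\av{J_\Delta}-h\av N\le\frac V{R^3}\ln{\rm tr}\,e^{-H_\Delta+bJ_\Delta}.
\]
The operator $H_\Delta$ commutes with spin rotations. A multiplet of spin $J$ and energy $E$ contributes $(2J+1)e^{bJ-E}\le(1+2/b^2)e^{(b+b^2)J-E}$ to the trace. The last exponential is the weight of its top state in the field $b+b^2$. The trace is thus at most $(1+2/b^2)\,\Xi_R(b+b^2)$. Since $\psi_L(h)\ge\psi_L(0)\ge\psi(0)$,
\[
b\,\limsup\overline{J_\Delta}/R^3\le\psi_R(b+b^2)-\psi(0)+R^{-3}\ln(1+2/b^2).
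\]
Let $R\to\infty$, divide by $b$, and let $b\to0$. \eop

\subsection{Transverse fluctuations and proof of Theorem~\ref{main}}

For $h>0$, convexity gives $\psi_L'(h)\ge[\psi_L(h)-\psi_L(0)]/h$, and the limit of the right side as $L\to\infty$ is at least $m_*$. We can therefore choose our sequence so that $\liminf\av{S^z_{\rm tot}}/V\ge m_*$. Passing to a subsequence, we may assume that $g(\ell)=\lim\av{G_\ell}/V$ exists for every $\ell$. The function $g$ is non-increasing, and $g(\ell)\ge m_*$ by Eq.~(\ref{drift}).

Fix $A>0$, let $\chi$ be the indicator of $n_\Delta\le AR^3$, and put $S_\perp^2=(S_\Delta^x)^2+(S_\Delta^y)^2$. We bound $\overline{\chi S_\perp^2}$ from both sides.

\emph{Upper bound.} The operators $n_\Delta$, $J_\Delta$ and $S^z_\Delta$ commute, and
\[
S_\perp^2=J_\Delta(J_\Delta+1)-(S^z_\Delta)^2\le2n_\Delta(J_\Delta-S^z_\Delta)+n_\Delta .
\]
We have $J_\Delta-S_\Delta^z\ge0$ and $\overline{S^z_\Delta}/R^3=\av{S^z_{\rm tot}}/V$. Lemma~\ref{spin} then gives
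\begin{equation}\label{upper}
\lim_{R\to\infty}\;\limsup\;\overline{\chi S_\perp^2}/R^6=0 .
\end{equation}

\emph{Loop formula.} Insert $S^\pm$ at a point $p$. By Eq.~(\ref{splus}), this changes the loop variable $\sigma$ by $\pm1$ along the orientation of the loop. The amplitude is $\sqrt2\,d_p$ between $\sigma=0$ and $\sigma=1$, and $-\sqrt2\,d_p$ between $\sigma=-1$ and $\sigma=0$. Two insertions contribute only if they are on the same loop.

Let $y$ be the gain in height along the loop from $p$ to $q$, so that the other arc gains $w-y$. Summing over $\sigma$ shows that $S_p^xS_q^x+S_p^yS_q^y$ is represented by $d_pd_qK_{pq}$, where
\begin{equation}\label{kernel}
K_{pq}=K(y)=\frac{2\cosh hy+2\cosh h(w-y)}{z(hw)} .
\end{equation}
We set $K_{pq}=0$ for different loops and $K_{pp}=K(0)\le4/3$. The one-particle terms of $S_\perp^2$ are non-negative, so
\begin{equation}\label{transverse}
\overline{\chi S_\perp^2}\ge\overline{\chi\textstyle\sum_{p,q\in\Delta}d_pd_qK_{pq}}-\tfrac43AR^3 .
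\end{equation}
Directly from Eq.~(\ref{kernel}),
\begin{equation}\label{props}
K(y)=K(w-y),\qquad K(y)\ge e^{-h|y|},\qquad|K(y)-K(-y)|\le2\sinh h|y| .
\end{equation}

The kernel $K$ is unbounded, but its square can be controlled. The operator $|{+}{-}\rangle\langle{-}{+}|+|{-}{+}\rangle\langle{+}{-}|$ has norm one. Inserted at $p\ne q$, it is represented, without signs, by $\tilde K=2\cosh h(w-2y)/z(hw)$ on a common loop and by $0$ otherwise. Moreover,
\[
K^2=\frac{4(1+\cosh hw)\,[1+\cosh h(w-2y)]}{z(hw)^2}\le\frac83\tilde K .
\]
Consequently
\begin{equation}\label{square}
\overline{\chi\textstyle\sum_{p,q\in\Delta}K_{pq}^2}\le3A^2R^6 .
\end{equation}

\emph{Cancellation between partners.} Fix integers $\ell_0\le\ell$, and let $p,p'\in\Delta$ be partners of depth less than $\ell_0$. They have the same height, so $K_{pq}=K_{p'q}$ unless $q$ lies inside their excursion. In that case the two values are $K(y)$ and $K(-y)$ with $|y|<\ell_0$. Since $d_{p'}=-d_p$, Eq.~(\ref{props}) shows that deleting all such partners from both sums in Eq.~(\ref{transverse}) changes the double sum by at most $2n_\Delta^2\sinh h\ell_0$. When $\chi=1$, this error tends to zero along our sequence.

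The remaining points of $\Delta$ fall into three classes:
\begin{itemize}
\item $\mathcal G$, the $\ell$-good points;
\item $\mathcal I$, the points of infinite depth on loops with $w\le\ell_0$;
\item $\mathcal B$, the points that are $\ell_0$-good but not $\ell$-good, together with the points of depth less than $\ell_0$ whose partner is outside $\Delta$.
\end{itemize}
By Lemma~\ref{partners},
\[
\limsup\overline{|\mathcal B|}/R^3\le\delta:=g(\ell_0)-g(\ell)+C\ell_0R^{-1/3}.
\]

\emph{Main term.} Suppose that $\zeta_\Delta=0$. Of any two points of $\mathcal G$, one then lies on the trail of the other. By Lemma~\ref{trail} they have the same direction, and one of the two arcs between them has $|y|\le\ell$. By Eq.~(\ref{props}), the pairs in $\mathcal G\times\mathcal G$ contribute at least $e^{-h\ell}|\mathcal G|^2$.

Lemma~\ref{apriori} gives $\overline{n_\Delta^2}\le CR^6$, and hence $\overline{(1-\chi)n_\Delta}\le CR^3/A$. Writing $\theta=\theta(R,\ell)$ and using Jensen's inequality, we get
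\[
\liminf\overline{\chi(1-\zeta_\Delta)|\mathcal G|^2}/R^6\ge\big(m_*-C/A-A\theta\big)_+^2 .
\]

\emph{Other terms.} Each loop contains at most $\ell_0$ points of $\mathcal I$. So the ordered pairs on a common loop that are not in the main term number at most
\[
2n_\Delta|\mathcal B|+2\ell_0n_\Delta+n_\Delta^2\zeta_\Delta .
\]
We bound their contribution by Cauchy--Schwarz and Eq.~(\ref{square}). Together with Eq.~(\ref{transverse}), this yields
\begin{equation}\label{lower}
\liminf\frac{\overline{\chi S_\perp^2}}{R^6}\ge\Big(m_*-\frac CA-A\theta\Big)_+^2-\sqrt3\,A\Big(2A\delta+\frac{2A\ell_0}{R^3}+A^2\theta\Big)^{1/2}-\frac{4A}{3R^3}.
\end{equation}

Now let $\ell\to\infty$, so that $\theta\to0$ by Lemma~\ref{surgery}. Next let $R\to\infty$ and use Eq.~(\ref{upper}). Finally let $\ell_0\to\infty$, so that $g(\ell_0)-g(\infty)\to0$. What remains of Eq.~(\ref{lower}) is $m_*\le C/A$. Since $A$ is arbitrary, $m_*=0$. \eop

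The theorem also rules out a state made of magnetized domains whose moments cancel. With $m_*=0$, Lemma~\ref{spin} states that the total spin of a large cube, whatever its direction, is on average negligible compared with the volume of the cube.

\section{Equations of state}\label{s4}

We now restore $T$ and work at fixed density, as in \cite{source}. We use two standard facts about repulsive finite-range forces, whose proofs are not affected by the spin \cite{ruelle,robinson}. First, periodic walls give the same $\Omega$. Second, the free energy density is finite for all $\rho>0$ and equals
\[
f(\rho,B)=\sup_\mu\,[\mu\rho+\Omega(\mu,B)],
\]
with the supremum attained. It is even and concave in $B$. We write $M=-\partial f/\partial B$, taking either one-sided derivative where they differ.

\begin{theorem}\label{density}
Assume (A1) and (A2), and put $\bar U=\int U_1\,d^3x$. For all $T>0$ and $\rho>0$,
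\begin{equation}\label{zero}
\lim_{B\to0}M=0 .
\end{equation}
On the other hand, for every $B>0$,
\begin{equation}\label{cross}
0\le f-f_{\rm id}\le\rho^2\bar U,\qquad M\ge\kappa\rho_{gs}-\frac{\rho^2\bar U}{B},
\end{equation}
and $M\to M_{\rm id}$ as $\bar U\to0$.
\end{theorem}

\pf Let $\mu_0$ attain the supremum at $B=0$. By Theorem~\ref{main},
\[
f(\rho,0)\ge f(\rho,B)\ge\mu_0\rho+\Omega(\mu_0,B)=f(\rho,0)-o(B).
\]
Concavity now gives Eq.~(\ref{zero}).

The bound $f\ge f_{\rm id}$ holds for all $B$ because $W\ge0$. For the upper bound, use as a trial state the grand canonical ideal gas of mean density $\rho$ in a periodic box. By Wick's theorem its pair density is at most $2\rho^2$, and $W\le U_1$. Thus $\mu\rho+\Omega(\mu,B)\le f_{\rm id}+\rho^2\bar U$ for every $\mu$. Concavity and Eq.~(\ref{ideal}) then give
\[
BM\ge f(\rho,0)-f(\rho,B)\ge f_{\rm id}(\rho,0)-f_{\rm id}(\rho,B)-\rho^2\bar U\ge\kappa\rho_{gs}B-\rho^2\bar U .
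\]
Finally, the derivatives of convergent concave functions converge wherever the limit is differentiable, and $f_{\rm id}$ is differentiable for $B>0$. \eop

Replace $W$ by $\lambda W$. Theorem~\ref{density} shows that
\begin{equation}
\lim_{B\to0^+}\lim_{\lambda\to0^+}M=\kappa\rho_{gs},\qquad\lim_{\lambda\to0^+}\lim_{B\to0^+}M=0 .
\end{equation}
For $T<T_c$, the jump of the ideal magnetization at $B=0$ is therefore replaced by a curve that starts from zero. This curve has reached at least $\kappa\rho_{gs}/2$ by the field $2\lambda\rho^2\bar U/(\kappa\rho_{gs})$.

With the definitions used in \cite{source,chaichian}, the pressures along and across the field are $P_\parallel=-\Omega$ and $P_\perp=-\Omega-MB$. As $B\to0^+$ at fixed $T$ and $\rho$, we obtain
\begin{equation}
P_\parallel-P_\perp=\begin{cases}\kappa\rho_{gs}B+o(B)&\text{for the ideal gas,}\\ o(B)&\text{under (A1) and (A2).}\end{cases}
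\end{equation}
The condensate term, which dominates the weak-field anisotropy of the ideal gas, is absent.

\section{Conclusions}\label{s5}

We have proved that a repulsive gas of spin-1 bosons with $U_0\le U_2\le U_1$ and $U_0\ne U_2$ is not spontaneously magnetized at any positive temperature or density. No diluteness or weak coupling is required, and the result holds whether or not the gas is condensed.

The spontaneous magnetization of the ideal gas is thus destroyed by an arbitrarily small spin-dependent force. For weak coupling the ideal-gas formulas remain accurate at fixed non-zero field, but their limit $B\to0$ cannot be used. A stellar model that relies on this limit needs information about the spin dependence of the forces between its bosons.

The result has limits. The proof gives no rate at which $M$ vanishes, so it does not show that the susceptibility is finite. The condition $U_1\ge U_2$ keeps the loop weights positive. It places no restriction on the scattering lengths, but it excludes a finite-range coupling $J(r)\,\vec S_1\cdot\vec S_2$ with $J>0$, which is also outside the singlet theorem of \cite{kt}. Hard cores, dipolar forces and the field generated by the gas itself are not treated.

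\end{document}
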